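\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\St{\mathcal{S}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}

\begin{document}

\title{Three Colors for Homothets of a Convex Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every convex polygon $D$ there is an $m$ such that any finite family of homothets of $D$ can be colored with three colors so that every point covered at least $m$ times is covered in two different colors. Two colors are known to be insufficient unless $D$ is a triangle, and for polygons with five or more sides the previous bound was four. We also give a construction showing that for pseudo-disks four colors are needed, however large $m$ is.
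\end{abstract}

\section{Introduction}

A {\em homothet} of a planar set $D$ is a set $a+\rho D$ with $a\in\R^2$ and $\rho>0$. Given a colored family of sets, we call a point {\em monochromatic} if all members containing it have the same color. We ask how many colors are needed to ensure that no point lying in many members is monochromatic.

For homothets of a triangle two colors suffice. This follows from the theorem of Keszegh and P\'alv\"olgyi on coverings by octants \cite{KP12,KP15}, and ``many'' can be taken to mean nine. Kov\'acs \cite{K15} showed that for every other convex polygon two colors fail, whatever the threshold. Cardinal and Korman \cite{CK13} showed that four colors suffice for homothets of any convex body, already with threshold two. This leaves the question whether the answer for polygons is three or four; see \cite{DP22,survey} for overviews. We settle it in Section~\ref{sec:upper}.

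\begin{thm}\label{thm:main}
For every convex polygon $D$ there is an $m=m(D)$ such that every finite family of homothets of $D$ has a three-coloring in which no point contained in at least $m$ members is monochromatic.
\end{thm}

In the language of coverings this reads as follows.

\begin{cor}
Every $m(D)$-fold covering of a planar set by finitely many homothets of $D$ splits into three parts, any two of which together form a covering.
\end{cor}

The only outside coloring result that the proof needs is the many-color form of the octant theorem. It was first proved in \cite{KP14}. The polynomial bound is due to Cardinal, Knauer, Micek and Ueckerdt \cite{CKMU14}, and the exponent below comes from \cite{KP15}. We state the two special cases that we use.

\begin{thm}[\cite{KP14,CKMU14,KP15}]\label{thm:oct}
For every $k$ there is an $m_k=O(k^{5.09})$ such that the following hold.
\begin{enumerate}[(a)]
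\item Any finite family of homothets of a triangle can be $k$-colored so that every point contained in at least $m_k$ members is covered in all $k$ colors.
\item Any finite planar point set can be $k$-colored so that every quadrant $(\alpha,\infty)\times(\beta,\infty)$ containing at least $m_k$ of the points contains all $k$ colors.
\end{enumerate}
\end{thm}

Dam\'asdi and P\'alv\"olgyi \cite{DP21} observed that such colorings can be combined by letting each object {\em avoid} the colors that they assign to it. For a triangulated $n$-gon this gives $n-1$ colors, so Theorem~\ref{thm:main} follows at once for quadrilaterals. To our knowledge it is new for every $n\ge5$. Three colors were known to suffice for translates of any planar convex body \cite{DP21}, and for the primal problem, where points are colored with respect to homothets of a convex polygon \cite{KP19}.

Our approach resembles the dynamic one of \cite{KP12,KP15}. One coordinate, here the size of a homothet, is treated as time. The objects arrive in this order, the whole sequence is known in advance, and the work is done on staircases of pairwise incomparable objects. The forest that those papers build along a staircase enters through Theorem~\ref{thm:oct}, which we apply in advance at each corner of $D$. The new point is that an object obeys these $n$ colorings only when there is an actual threat, and then it has to obey at most two of them. Setting aside a bounded number of exceptional objects in Lemma~\ref{lem:cluster} is modeled on \cite{DP21}. The use of minimal covers and their private points follows Smorodinsky and Yuditsky \cite{SY12}.

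Homothets of a convex polygon in general position are {\em pseudo-disks}, that is, Jordan regions whose boundaries pairwise meet in at most two points. Four colors suffice for any finite family of pseudo-disks \cite{Ke20}. In Section~\ref{sec:lower} we show that Theorem~\ref{thm:main} does not extend to this setting.

\begin{thm}\label{thm:lower}
For every $m\ge2$ there is a finite family of pseudo-disks such that in every three-coloring some point contained in exactly $m$ members is monochromatic.
\end{thm}

The primal counterpart of this statement was proved, even for disks, in \cite{DP22}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:upper}

Triangles are covered by Theorem~\ref{thm:oct}, so let $D$ have $n\ge4$ sides. We may suppose that the origin is in its interior. Number the sides cyclically, with indices modulo $n$, and let side $i$ lie on the line $\ell_i=1$, where $\ell_i$ is a linear function. {\em Corner} $j$ is the common vertex of sides $j$ and $j+1$. For $A=a+\rho D$ put $h_i(A)=\ell_i(a)+\rho$. The interior of $A$ is then
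\[
\{q:\ \ell_i(q)<h_i(A)\text{ for all } i\}.
\]
All constants below depend only on $D$.

Let $\F$ be the family to be colored. We can suppose that its members are open and that for each $i$ the numbers $h_i(A)$ are distinct. Indeed, only finitely many subfamilies occur as the set of members containing a point. Fix one point for each. After slightly shrinking or enlarging the members, the fixed points lie in the same members as before and on no boundary, so a small perturbation does no harm.

We can also suppose that {\em no member of $\F$ contains another}. For this, color the maximal members first, and then give every other member a color different from that of some maximal member containing it. No point of a non-maximal member is then monochromatic.

The plan is to group $\F$ into clusters of almost identical members, which arrive in decreasing order of size. We will show that a monochromatic point lies in boundedly many members of each cluster, and in members of boundedly many clusters.

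On each of the two sides at corner $j$, mark the point two thirds of the way from this corner to the other end of the side. Let $H_j$ be the open halfplane that contains corner $j$ and whose boundary passes through the two marked points. Let $\eta>0$ be a small constant.

\begin{definition}
For $A=a+\rho D\in\F$, let $r$ be the largest integer power of $1+\eta$ with $r\le\rho$, and let $a'$ be a point of $\eta r\Z^2$ nearest to $a$. The members with the same pair $(a',r)$ form a {\em cluster}. We call $r$ the {\em scale} of the cluster and of its members. The $j$-th {\em tip} of $A$ is $T_j(A)=A\cap(a'+rH_j)$.
\end{definition}

\begin{obs}\label{obs:basic}
If $\eta$ is small enough, then $T_j(A)$ is a homothet of the triangle $D\cap H_j$, and there are constants $C\ge1$ and $0<\delta<1$ with the following properties. Let $A,A'$ be members, possibly equal, of a cluster of scale $r$, and let $q\in A$.
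\begin{enumerate}[(a)]
\item We have $h_i(A')\le \ell_i(q)+Cr$ for all $i$.
\item If $q\in T_j(A)$, then $h_i(A')\ge\ell_i(q)+\delta r$ for all $i\ne j,j+1$.
\item If $q$ is in no tip of $A$, then $h_i(A')\ge\ell_i(q)+\delta r$ for all $i$.
\end{enumerate}
\end{obs}

\begin{proof}
Normalize so that $a'=0$ and $r=1$. Then $h_i=1+O(\eta)$ for all members of the cluster, which gives (a). The closed triangle bounded by the lines $\ell_j=1$, $\ell_{j+1}=1$ and the boundary of $H_j$ satisfies $\ell_i<1$ for $i\ne j,j+1$. By continuity, this holds with a fixed margin when the first two lines are moved by $O(\eta)$. This gives (b) and the shape of the tip. The open halfplanes $H_j$ cover the boundary of $D$, hence a neighborhood of it, which gives (c).
\end{proof}

We will often use the following consequence of (b). If $q\in T_j(A)$, then for every $A'$ in the cluster of $A$,
\begin{equation}\label{eq:wedge}
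q\in A'\iff q\in T_j(A')\iff h_j(A')>\ell_j(q)\text{ and }h_{j+1}(A')>\ell_{j+1}(q).
\end{equation}
We say that $A'$ {\em beats} $A$ at corner $j$ if $h_j(A')>h_j(A)$ and $h_{j+1}(A')>h_{j+1}(A)$. Two members are {\em comparable} at a corner if one of them beats the other there. First we deal with a single cluster.

\begin{lem}\label{lem:cluster}
There is a constant $t$ such that every subfamily of a cluster has a three-coloring in which every point contained in at least $t$ of its members is covered in two colors.
\end{lem}

\begin{proof}
We work within the given subfamily. A {\em $j$-quadrant} is a set of the form $\{A: h_j(A)>\alpha,\ h_{j+1}(A)>\beta\}$. By \eqref{eq:wedge} and Observation~\ref{obs:basic}(c), the members containing a point, if there are any, form a $j$-quadrant for some $j$. By raising $\alpha$, it is enough to consider quadrants with exactly $t$ members.

Any two members are comparable at all but at most two corners. Indeed, $\ell_1,\dots,\ell_n$ are the vertices of the polar polygon of $D$ in cyclic order, and $h_i(A)-h_i(A')$ is an affine function of $\ell_i$. So this difference changes sign at most twice around the cycle.

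Call a member {\em $j$-exposed} if fewer than $t$ members beat it at corner $j$. All members of a $j$-quadrant of size $t$ are $j$-exposed. Call a member {\em special} if it is exposed at three or more corners, and {\em ordinary} otherwise. Suppose that $s$ members are exposed at the same three corners. Any two of them are comparable at one of these corners, so $\binom s2\le3(t-1)s$, and $s\le6t$. Hence there are at most $n^3t$ special members.

The quadrants cut out at most $n(n^3t+1)^2$ different sets of special members. Choose $t\ge2m_3$ so that $n(n^3t+1)^2\,2^{1-t/2}<1$. A random two-coloring shows that the special members can be colored so that every quadrant containing at least $t/2$ of them contains two colors.

For each $j$, apply Theorem~\ref{thm:oct}(b) with $k=3$ to the points $(h_j(A),h_{j+1}(A))$, where $A$ runs over the ordinary $j$-exposed members. Every ordinary member receives at most two auxiliary colors in this way, and we give it a color different from these. A $j$-quadrant of size $t$ with at least $t/2$ ordinary members contains all three auxiliary colors belonging to $j$. So for each color it has a member that avoids this color.

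Every quadrant of size $t$ has at least $t/2$ special or at least $t/2$ ordinary members, and the lemma follows.
\end{proof}

Next we describe the places where clusters of very different scales interact. Put $\eps=\delta/(2C)$.

\begin{definition}\label{def:spot}
A point $q$ is a {\em $j$-spot} of a cluster $\CC$ of scale $r$ if there are $A\in\CC$ and $W,B\in\F$ such that
\begin{itemize}
\item $q\in T_j(W)\cap T_j(A)\cap B$,
\item the scale of $W$ is at least $r/\eps$, and the scale of $B$ is at most $\eps r$,
\item $h_i(W)\ge h_i(A)-C\eps r$ for $i=j,j+1$.
\end{itemize}
We call $W$ a {\em witness} of the spot.
\end{definition}

The other sides of a witness are far from the cluster. Observation~\ref{obs:basic}(b) for $W$ and (a) for $\CC$ give
\begin{equation}\label{eq:far}
h_i(W)\ge\ell_i(q)+2Cr\ge h_i(A')+Cr\qquad\text{for all }A'\in\CC\text{ and }i\ne j,j+1.
\end{equation}

\begin{lem}\label{lem:two}
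A cluster has $j$-spots for at most two values of $j$.
\end{lem}

\begin{proof}
As $n\ge4$, among any three corners there are two, $j$ and $l$, such that $\{j,j+1\}\cap\{l,l+1\}=\emptyset$. Suppose that a cluster of scale $r$ has a $j$-spot $q$, given by $W,A,B$, and an $l$-spot, given by $W',A',B'$. By Observation~\ref{obs:basic}(a) we have $h_i(B)\le\ell_i(q)+C\eps r$ for all $i$. For $i\in\{l,l+1\}$, Observation~\ref{obs:basic}(b) now gives
\[
h_i(B)\le h_i(A')-\delta r+C\eps r=h_i(A')-C\eps r\le h_i(W').
\]
For every other $i$, \eqref{eq:far} applied to $W'$ gives $h_i(B)\le h_i(A)+Cr\le h_i(W')$. Thus $B\subset W'$, although no member contains another.
\end{proof}

Only boundedly many clusters with scale in an interval $[r,r/\eps]$ can have a member containing a given point. Hence there is a constant $N$ with the following property. Among any $N$ clusters that each have a member containing a given point, there are $17$ whose scales pairwise differ by a factor of at least $1/\eps$.

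\begin{lem}\label{lem:few}
Let $q$ be a point.
\begin{enumerate}[(a)]
\item Fewer than $N$ clusters have a member that contains $q$ outside all its tips.
\item For each $j$, fewer than $N$ clusters have a member $A$ with $q\in T_j(A)$ without $q$ being a $j$-spot of the cluster.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) fails, then there are two such members, $A$ of scale $r$ and $B$ of scale at most $\eps r$. Observation~\ref{obs:basic}(a) and (c) give $h_i(B)\le\ell_i(q)+C\eps r\le h_i(A)$ for all $i$. So $B\subset A$, a contradiction.

If (b) fails, take $17$ such members with scales separated as above, and list them by decreasing scale. By the Erd\H os--Szekeres theorem, five of them form a subsequence on which $h_j$ is monotone. Three of these, $W,A,B$, form a subsequence on which $h_{j+1}$ is also monotone. Let $r$ be the scale of $A$ and let $i\in\{j,j+1\}$. If $h_i$ decreases along $W,A,B$, then $h_i(W)\ge h_i(A)$. If it increases, then
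\[
h_i(A)\le h_i(B)\le\ell_i(q)+C\eps r<h_i(W)+C\eps r.
\]
So $q$ is a $j$-spot of the cluster of $A$, a contradiction.
\end{proof}

\begin{definition}
For each cluster $\CC$ and corner $j$, fix an inclusion-minimal subfamily $\St_j(\CC)\subseteq\CC$ that covers all $j$-spots of $\CC$. We call it the $j$-th {\em staircase} of $\CC$. Let $\St_j$ be the union of the $j$-th staircases of all clusters.
\end{definition}

By minimality, each member of $\St_j(\CC)$ has a {\em private} $j$-spot, which lies in no other member of $\St_j(\CC)$. By \eqref{eq:wedge}, the members of $\St_j(\CC)$ are therefore pairwise incomparable at corner $j$. We order them by increasing $h_j$, so $h_{j+1}$ decreases along the staircase.

\begin{obs}\label{obs:between}
Let $S,S',S''$ be members of $\St_j(\CC)$ in this order. If a $j$-spot $p$ of $\CC$ lies in $S'$ but not in $S\cup S''$, then every witness $W$ of $p$ contains $S\cap S''$.
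\end{obs}

\begin{proof}
We have $h_{j+1}(S)>h_{j+1}(S')>\ell_{j+1}(p)$ and $p\notin S$. By \eqref{eq:wedge}, this forces $h_j(S)\le\ell_j(p)<h_j(W)$. Symmetrically, $h_{j+1}(S'')\le\ell_{j+1}(p)<h_{j+1}(W)$. The remaining sides of $W$ are handled by \eqref{eq:far}.
\end{proof}

We can now give the coloring. Put $K=N(t+7)$. Before any cluster arrives, for each $j$ we apply Theorem~\ref{thm:oct}(a) with $3K$ colors to the tips $T_j(S)$, $S\in\St_j$, and merge the colors into three groups of size $K$. This gives an auxiliary three-coloring $c_j$ of $\St_j$ with the following property.
\begin{quote}
$(*)$ If a point lies in $T_j(S)$ for at least $m_{3K}$ members $S\in\St_j$, then each of the three colors is the value of $c_j$ on at least $K$ of these members.
\end{quote}

The clusters arrive in decreasing order of scale, with ties broken arbitrarily. When $\CC$ arrives, we call $S\in\St_j(\CC)$ {\em $j$-threatened} if it contains a $j$-spot $q$ of $\CC$ such that all members of earlier clusters containing $q$ have received the color $c_j(S)$. Then we color $\CC$ by two operations.

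\begin{description}
\item[Threatened members:] A member $S$ that is $j$-threatened for some $j$ receives a color different from $c_j(S)$ for every such $j$. By Lemma~\ref{lem:two}, at most two colors are excluded.
\item[Other members:] The rest of $\CC$ is colored by Lemma~\ref{lem:cluster}.
\end{description}

The threatened members take no part in the second operation, so we have to check that they cannot pile up over a monochromatic point.

\begin{prop}\label{prop:one}
A point that is monochromatic in the final coloring lies in at most $t+7$ members of any cluster.
\end{prop}

\begin{proof}
Let $u$ be a monochromatic point and $\CC$ a cluster. By Lemma~\ref{lem:cluster}, $u$ lies in at most $t-1$ members of $\CC$ that are not threatened. By Lemma~\ref{lem:two}, it is enough to show that for each $j$ it lies in at most four $j$-threatened members.

Suppose that it lies in five, $S_1,\dots,S_5$, in the order of the staircase. Let $q$ be a spot that makes $S_3$ $j$-threatened. Using Observation~\ref{obs:between}, we find a witness $W$ containing both $q$ and $u$.
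\begin{itemize}
\item If $q\notin S_1\cup S_5$, take a witness of $q$. It contains $q$, and it contains $S_1\cap S_5$, hence $u$.
\item If $q\in S_1$, take a witness of a private spot of $S_2$. It contains $S_1\cap S_3$, hence $q$ and $u$.
\item If $q\in S_5$, take a witness of a private spot of $S_4$. It contains $S_3\cap S_5$, hence $q$ and $u$.
\end{itemize}
In each case $W$ belongs to an earlier cluster and contains $q$, so its color is $c_j(S_3)$. The color of $S_3$ is different. As $u\in W\cap S_3$, this is a contradiction.
\end{proof}

\begin{prop}\label{prop:many}
For each $j$, a point that is monochromatic in the final coloring is a $j$-spot of fewer than $m_{3K}$ clusters.
\end{prop}

\begin{proof}
Suppose that all members containing $q$ are red, and that $q$ is a $j$-spot of at least $m_{3K}$ clusters. The $j$-th staircase of each of these clusters has a member $S$ containing $q$, and $q\in T_j(S)$ by \eqref{eq:wedge}. By $(*)$, there are at least $K$ members $S\in\St_j$ such that $q\in T_j(S)$ and $c_j(S)$ is red. By Proposition~\ref{prop:one}, they come from at least $N$ clusters. By Lemma~\ref{lem:few}(b), $q$ is a $j$-spot of the cluster of some such $S$. When this cluster arrived, all earlier members containing $q$ were red, so $S$ was $j$-threatened. Hence $S$ is not red, a contradiction.
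\end{proof}

It remains to count. Let $q$ be monochromatic. Every cluster with a member containing $q$ is counted in Lemma~\ref{lem:few}(a), or, for some $j$, in Lemma~\ref{lem:few}(b) or Proposition~\ref{prop:many}. So there are fewer than $N+n(N+m_{3K})$ such clusters. By Proposition~\ref{prop:one}, Theorem~\ref{thm:main} holds with
\[
m=(t+7)\bigl(N+n(N+m_{3K})\bigr).
\]

\section{A four-chromatic family of pseudo-disks}\label{sec:lower}

The construction has two stages. The first realizes a version of the tree hypergraph of Pach, Tardos and T\'oth \cite{PTT09}, and the second realizes its iteration, used in \cite{DP22}. What we add is a realization in which the pseudo-disks are the vertices. It was already known that pseudo-disks with a common point can require three colors \cite{KP24}. We need such a family with one further property.

\begin{lem}\label{lem:base}
For every $m\ge2$ there is a finite family $\B$ of closed pseudo-disks, star-shaped about the origin, with the following properties. Each member has a boundary point that lies in no other member. In every two-coloring, some point contained in exactly $m$ members is monochromatic.
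\end{lem}

\begin{proof}
In polar coordinates, each member will be $\{(\varrho,\theta):\varrho\le g(\theta)\}$ for a positive piecewise linear function $g$ on the circle of directions. We add functions in groups of $m$, and mark some points along the way.

A {\em slot} consists of a set $E$ of the present functions, a closed arc $J$ of directions, and numbers $0<\alpha<\beta$. We require that on $J$ the functions in $E$ are greater than $\beta$ and all other functions are less than $\alpha$. The arcs of the current slots are disjoint and avoid the directions of the marked points. We start with no functions and one slot, which has $E=\emptyset$.

Take a slot with $|E|<m$, and parametrize $J$ by $x\in[-m-1,m+1]$. For $i=1,\dots,m$ let $p_i(x)=2i|x|-i^2$ on $J$, and extend $p_i$ continuously by a constant outside $J$. Any two of these functions agree at exactly two points, and $p_i$ is strictly the largest at $x=\pm i$.

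Let $f$ be a continuous piecewise linear function that is constant apart from three steep steps.
\begin{itemize}
\item Outside $J$ it is a positive constant, smaller than all present functions, the radii of all marked points, and the numbers $\alpha$ of all slots.
\item Just after $x=-m-1$ it rises above $\beta$ and above all present functions.
\item At $x=0$ it drops to $(\alpha+\beta)/2$.
\item Just before $x=m+1$ it drops to its original value.
\end{itemize}
Add the functions $g_i=f+\xi p_i$, where $\xi>0$ is small. Any two of them agree at exactly two points. If the steps are steep enough, then $g_i$ also agrees with each older function at exactly two points. One is on the first step. The other is on the second step for functions in $E$, and on the third step for the rest. So we still have pseudo-disks.

At $x=-i$ the function $g_i$ exceeds all others, and we mark the boundary point of its region in this direction. At $x=-1$ we also mark a point that lies in the $m$ new regions and in no older one. On a short arc around $x=i$, the functions in $E\cup\{g_i\}$ exceed all others. We replace the slot by the $m$ slots obtained in this way. The other slots remain valid, and no new region contains a previously marked point.

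We stop when $|E|=m$ for every slot. Each final slot gives a point that lies exactly in the regions of its set $E$. Consider a red--blue coloring. If one of the groups is all blue, then its marked common point is monochromatic. Otherwise every group has a red member. Following red members from the first slot, we reach a final slot whose set $E$ is all red.
\end{proof}

We turn to Theorem~\ref{thm:lower}. A {\em window} for a subfamily $E$ is a closed axis-parallel rectangle $U$ with the following properties. Each member of $E$ meets $U$ in the part below a horizontal line that crosses the interior of $U$. These lines are distinct, and all other members are disjoint from $U$. We start with the empty family and one window, for $E=\emptyset$.

Take a window $U$ for a set $E$ with $|E|<m$. Place a small copy of $\B$ in the interior of $U$, above all the lines. The union of this copy is a Jordan region, and each member has a point on its boundary that belongs to no other member. So we can draw pairwise disjoint arcs in the interior of $U$ that start at these points and otherwise avoid the copy. We let them run vertically downwards at the end, cross each line once, and stop below all the lines.

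Thicken each arc into a thin corridor. At its end attach a small rectangle, the {\em foot}, which lies below all the lines and extends to the right of the corridor. Enlarge each member $V$ of the copy by its corridor and foot, keeping the parts added to different members disjoint. The enlarged members are Jordan regions, and their boundaries meet each other in the same points as before. The boundary of each meets the boundary of every member of $E$ twice, at the two walls of the corridor. They are disjoint from all other older members. So we still have pseudo-disks.

Just to the right of the corridor of $V$, take a narrow rectangle that reaches from inside the foot to slightly above the foot and all the lines. This is a window for $E\cup\{V\}$. We replace $U$ by these windows, one for each $V$. They are pairwise disjoint and avoid the original copy of $\B$. Hence a point of that copy never gets covered by any further member.

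We stop when $|E|=m$ for every window. Consider a three-coloring. If some copy of $\B$ has no red member, then Lemma~\ref{lem:base} gives a monochromatic point in exactly $m$ members. Otherwise we follow red members from the first window, and reach a final window whose set $E$ is all red. A point near the bottom of this window lies exactly in the $m$ members of $E$. This proves Theorem~\ref{thm:lower}.

\section{Concluding remarks}

For the following families, the least number of colors that works for some threshold $m$ is now known exactly.

\begin{center}
\begin{tabular}{l|c|c|c}
family & colors & upper bound & lower bound\\ \hline
homothets of a triangle & 2 & \cite{KP12,KP15} & trivial\\
homothets of a convex $n$-gon, $n\ge4$ & 3 & Theorem~\ref{thm:main} & \cite{K15}\\
pseudo-disks & 4 & \cite{Ke20} & Theorem~\ref{thm:lower}
\end{tabular}
\end{center}

We made no attempt to optimize $m(D)$. Our bound depends on the shape of $D$ as well as on the number of sides, and the argument does not apply to curved bodies.

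Octants are the cones with three facets, so it is natural to ask about other convex polyhedral cones. Can every finite set in $\R^3$ be three-colored so that no translate of a given such cone contains many points, all of one color? The answer is yes if the points lie in a plane whose sections of the cone are bounded \cite{KP19}. By Theorem~\ref{thm:main}, it is also yes if the apexes of the translates lie in such a plane. For a circular cone it is no \cite{DP22}. We do not know the answer for polyhedral cones in general.

\begin{thebibliography}{99}

\bibitem{CKMU14} J. Cardinal, K. Knauer, P. Micek and T. Ueckerdt, Making octants colorful and related covering decomposition problems, {\em SIAM J. Discrete Math.} 28 (2014), 1948--1959.

\bibitem{CK13} J. Cardinal and M. Korman, Coloring planar homothets and three-dimensional hypergraphs, {\em Comput. Geom.} 46 (2013), 1027--1035.

\bibitem{survey} G. Dam\'asdi, B. Keszegh, J. Pach, D. P\'alv\"olgyi and G. T\'oth, Coloring geometric hypergraphs: a survey, arXiv:2512.09509.

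\bibitem{DP22} G. Dam\'asdi and D. P\'alv\"olgyi, Realizing an $m$-uniform four-chromatic hypergraph with disks, {\em Combinatorica} 42 (2022), arXiv:2011.12187.

\bibitem{DP21} G. Dam\'asdi and D. P\'alv\"olgyi, Three-chromatic geometric hypergraphs, arXiv:2112.01820.

\bibitem{Ke20} B. Keszegh, Coloring intersection hypergraphs of pseudo-disks, {\em Discrete Comput. Geom.} 64 (2020), 942--964.

\bibitem{KP12} B. Keszegh and D. P\'alv\"olgyi, Octants are cover-decomposable, {\em Discrete Comput. Geom.} 47 (2012), 598--609.

\bibitem{KP14} B. Keszegh and D. P\'alv\"olgyi, Octants are cover-decomposable into many coverings, {\em Comput. Geom.} 47 (2014), 585--588.

\bibitem{KP15} B. Keszegh and D. P\'alv\"olgyi, More on decomposing coverings by octants, {\em J. Comput. Geom.} 6 (2015), arXiv:1503.01669.

\bibitem{KP19} B. Keszegh and D. P\'alv\"olgyi, Proper coloring of geometric hypergraphs, {\em Discrete Comput. Geom.} 62 (2019), arXiv:1612.02158.

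\bibitem{KP24} B. Keszegh and D. P\'alv\"olgyi, On dual-ABAB-free and related hypergraphs, preprint, 2024.

\bibitem{K15} I. Kov\'acs, Indecomposable coverings with homothetic polygons, {\em Discrete Comput. Geom.} 53 (2015), 817--824.

\bibitem{PTT09} J. Pach, G. Tardos and G. T\'oth, Indecomposable coverings, {\em Canad. Math. Bull.} 52 (2009), 451--463.

\bibitem{SY12} S. Smorodinsky and Y. Yuditsky, Polychromatic coloring for half-planes, {\em J. Combin. Theory Ser. A} 119 (2012), 146--154.

\end{thebibliography}

\end{document}
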